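\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\bP}{\mathbb P}
\newcommand{\ls}{\lesssim}

\title{\textbf{Viscous boundary layers in three-dimensional incompressible flow through permeable walls with Navier slip conditions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
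We study the small viscosity limit of the incompressible Navier--Stokes equations in a smooth bounded domain of $\R^3$, when the fluid enters through some components of the boundary, leaves through the others, and obeys Navier's slip law on all of them. The limit is known in two dimensions, where the slip law prescribes the whole vorticity. In three dimensions it prescribes only two components. The third satisfies a Neumann condition, and the usual energy estimates fail at the inflow boundary.

Following an idea of Gu\`es, M\'etivier, Williams and Zumbrun, we trade this Neumann condition for a Cauchy problem on the inflow boundary. We show that the Euler equations are locally well posed when the slip law is kept on the inflow boundary only. We then prove that the viscous solutions with the same data exist, stay uniformly Lipschitz, and converge on every time interval on which the Euler flow and its vorticity are Lipschitz. We identify the outflow layer and obtain the exact rate of convergence in $W^{1,p}$, $2<p<\infty$. The main step is a weighted $L^p$ estimate for the vorticity that is uniform in the viscosity.
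\end{abstract}

\tableofcontents

\section{Introduction}

A porous wall lets fluid pass through it, and also lets fluid slip along it. A standard model of both effects is
\begin{equation}\label{NS}
\left\{\begin{aligned}
&\D_tu+u\cdot\nabla u+\nabla P=\nu\Delta u+f,\qquad \dv u=0 &&\text{in }\Omega,\\
&u\cdot n=a,\qquad [2D(u)n]_\tau+\kappa u_\tau=b&&\text{on }\Gamma=\D\Omega,\\
&u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}
Here $n$ is the outer unit normal, $D(u)$ is the symmetric gradient, and the subscript $\tau$ denotes the tangential part. The flux $a$, the friction coefficient $\kappa$ and the data $b,f,u_0$ do not depend on the viscosity $\nu$. The fluid enters through $\Gamma_-=\{a<0\}$ and leaves through $\Gamma_+=\{a>0\}$.

The limit $\nu\to0$ is understood in three neighboring situations. For an impermeable wall, $a=0$, see \cite{CMR} in two dimensions and \cite{IP,IS,MR} in three. For a permeable wall on which the whole velocity is prescribed, see \cite{TW,GHT,MWW}; the limit is then the Euler problem with the velocity given on $\Gamma_-$, studied in \cite{AKM,GKM}. Closest to the present paper is the work on \eqref{NS} itself in two dimensions by Mucha \cite{Mu}, Chemetov and Antontsev \cite{CA}, and Chemetov and Cipriano \cite{CC1,CC2}. It shows that the slip law survives on $\Gamma_-$ in the limit. It rests on the fact that in the plane the slip law is a Dirichlet condition for the scalar vorticity, as in Yudovich's inviscid problem \cite{Y}.

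To our knowledge the three-dimensional problem has remained open, even for short times. Neither of the known methods applies. The relative energy method used in the first two situations fails, because the tangential velocity is free on $\Gamma_-$ and carries energy into the domain. The vorticity method fails because the slip law gives no boundary value for the normal vorticity. This leaves three questions:

\smallskip
(1) Do the solutions of \eqref{NS} remain regular on a time interval that does not shrink with $\nu$?

(2) Which boundary value problem for the Euler equations describes their limit, and what determines the normal vorticity of the entering fluid?

(3) In which norm is the viscous problem stable uniformly in $\nu$?

\smallskip
We answer all three when the boundary is noncharacteristic, that is, when $a$ does not vanish. The starting point is an idea of Gu\`es, M\'etivier, Williams and Zumbrun \cite{GMWZ}, who studied hyperbolic--parabolic systems having fewer Dirichlet conditions than incoming modes. They showed that the Neumann conditions then persist in the limit. They also showed that, when all modes are incoming, one can use the equation to turn these conditions into an evolution problem on the boundary, whose solution supplies the missing Dirichlet data. (They relate this splitting of a degenerate problem into standard ones to earlier work of Serre \cite{Se}.) Incompressible flow is not treated in \cite{GMWZ}, but its vorticity has exactly this structure.

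\subsection{A shear flow with Neumann boundary conditions}\label{s:model}

The obstruction and its remedy can both be seen in the half-space $x_3>0$ with $a=-1$ and $\kappa=b=f=0$. The field $u=(U(t,x_3),0,1)$ solves \eqref{NS} if
\[
\D_tU+\D_3U=\nu\D_3^2U,\qquad \D_3U|_{x_3=0}=0 .
\]
Integration by parts shows that
\begin{equation}\label{cons}
\int_0^\infty \nu^{-1}e^{-x_3/\nu}\,U(t,x_3)\,dx_3
\end{equation}
is constant in time. Take $U(0,x_3)=(1+x_3/\nu)e^{-x_3/\nu}$, which has size $\nu^{1/2}$ in $L^2$. Then \eqref{cons} equals $3/4$. By the maximum principle $\D_3U\le0$, so $U(t,0)\ge3/4$ for all $t$, and hence $\int U\,dx_3\ge 3t/4$. A perturbation that is negligible in $L^2$ thus has an effect of order one.

The weight in \eqref{cons} is the familiar invariant density of a reflected Brownian motion with drift. As $\nu\to0$ the conservation law becomes $\D_tU(t,0)=0$, which is the boundary Cauchy problem of \cite{GMWZ} for this example. We shall use the same weight to carry that Cauchy problem over to positive viscosity.

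\subsection{The reduced problem and a Cauchy problem on the boundary}

Let $\omega=\curl u$, and let $S=\nabla n$ be the shape operator of $\Gamma$, with trace $H$. If $u\cdot n=a$, then $[2D(u)n]_\tau=\omega\times n+2\nabla_\Gamma a-2Su_\tau$. The slip law is therefore equivalent to
\begin{equation}\label{slip}
\cN u:=(\curl u)_\tau-Bu=h,
\end{equation}
where $Bu=n\times(2S-\kappa)u_\tau$ and $h=n\times(b-2\nabla_\Gamma a)$.

In the vorticity equation
\[
\D_t\omega+u\cdot\nabla\omega-\omega\cdot\nabla u=\nu\Delta\omega+\curl f,
\]
all three modes are incoming on $\Gamma_-$. The slip law gives two Dirichlet conditions. The third condition is $\dv\omega=0$, which on $\Gamma$ is the Neumann condition
\[
\D_n(\omega\cdot n)+H\,\omega\cdot n=-\dv_\Gamma\omega_\tau .
\]
Let now $\omega$ be any $C^1$ field, and let $u$ be divergence free with $u\cdot n=a$. We have $u\cdot\nabla\omega-\omega\cdot\nabla u=\curl(\omega\times u)+u\dv\omega$, and $n\cdot\curl V=\dv_\Gamma(V\times n)$ for every $V$. Hence, on $\Gamma$,
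\begin{equation}\label{ident}
n\cdot(\D_t\omega+u\cdot\nabla\omega-\omega\cdot\nabla u)
=\D_t(\omega\cdot n)+\dv_\Gamma\big((\omega\cdot n)u_\tau-a\omega_\tau\big)+a\dv\omega .
\end{equation}
When $\nu=0$, the Neumann condition on $\Gamma_-$ is thus equivalent to the following Cauchy problem for $\sigma=\omega\cdot n$:
\begin{equation}\label{cauchy}
\D_t\sigma+\dv_\Gamma(\sigma u_\tau)=\dv_\Gamma\big(a(Bu+h)\big)+n\cdot\curl f,
\qquad \sigma|_{t=0}=n\cdot\curl u_0 .
\end{equation}
For the Euler equations with prescribed inflow vorticity, this constraint goes back to Kazhikhov \cite{K}; see also \cite{AKM,GKM}. Together, \eqref{slip} and \eqref{cauchy} determine the whole incoming vorticity. The candidate for the reduced problem is therefore
\begin{equation}\label{E}
\left\{\begin{aligned}
&\D_t\bar u+\bar u\cdot\nabla\bar u+\nabla\bar P=f,\qquad\dv\bar u=0\quad\text{in }\Omega,\\
&\bar u\cdot n=a\ \text{ on }\Gamma,\qquad \cN\bar u=h\ \text{ on }\Gamma_-,\\
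&\bar u|_{t=0}=u_0 .
\end{aligned}\right.
\end{equation}

\subsection{Assumptions and main result}

\begin{assumption}\label{ass}
I.) The domain $\Omega\subset\R^3$ is bounded, connected and smooth. Its boundary is the disjoint union of $\Gamma_-$ and $\Gamma_+$, each a union of connected components.

II.) The data $\kappa(x)$, $a(t,x)$, $b(t,x)$, $f(t,x)$ are smooth for $t\ge0$, and $b$ is tangential. Moreover $a<0$ on $\Gamma_-$, $a>0$ on $\Gamma_+$, and $\int_\Gamma a=0$.

III.) The field $u_0\in C^\infty(\overline\Omega)$ is divergence free and satisfies the boundary conditions of \eqref{NS} at $t=0$.
\end{assumption}

There is no restriction on the size of the data, the sign of $\kappa$, or the topology of $\Omega$ beyond I. Write $Q_T=[0,T]\times\overline\Omega$.

\begin{definition}
A solution $\bar u$ of \eqref{E} is \emph{regular} on $[0,T]$ if $\bar u$ and $\curl\bar u$ are Lipschitz on $Q_T$. A solution of \eqref{NS} is \emph{strong} on $[0,T]$ if it lies in $W^{1,p}(0,T;L^p)\cap L^p(0,T;W^{2,p})$ for all $p<\infty$.
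\end{definition}

Let $\bP$ be the Leray projection onto divergence-free fields tangent to $\Gamma$. Let $\ell(t)$ be the gradient of a harmonic function with normal derivative $a(t)$. The initial acceleration given by the Euler equations is
\[
u_1=\D_t\ell(0)+\bP\big(f(0)-\curl u_0\times u_0\big).
\]

\begin{theorem}[The reduced problem]\label{t:euler}
Let Assumption \ref{ass} hold, together with the compatibility condition
\begin{equation}\label{compat}
\cN u_1=\D_th(0)\quad\text{on }\Gamma_- .
\end{equation}
Then \eqref{E} has a regular solution on $[0,T]$ for some $T>0$. Regular solutions are unique.
\end{theorem}

\begin{theorem}[Main result]\label{t:main}
Let Assumption \ref{ass} hold, and let $\bar u$ be a regular solution of \eqref{E} on an arbitrary interval $[0,T]$. There is $\nu_0>0$ such that for $0<\nu\le\nu_0$ the problem \eqref{NS} has a unique strong solution on $[0,T]$. It has the form
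\[
u^\nu=\bar u+z^\nu+w^\nu,
\]
where $z^\nu$ is the explicit outflow corrector \eqref{zdef}, of amplitude $O(\nu)$. For all $p<\infty$ and $\delta>0$,
\begin{equation}\label{mainest}
\sup_{[0,T]}\|w^\nu\|_{W^{1,p}}\le C_p\,\nu^{1/2},\qquad
\sup_{[0,T]}\|w^\nu\|_{W^{1,\infty}}\le C_\delta\,\nu^{1/2-\delta}.
\end{equation}
\end{theorem}

\begin{corollary}[Small viscosity limit]\label{c:limit}
In the setting of Theorem \ref{t:main},
\[
\|u^\nu-\bar u\|_{L^\infty(Q_T)}\le C\nu^{1/2},\qquad \|\nabla u^\nu\|_{L^\infty(Q_T)}\le C,
\]
and $\nabla u^\nu\to\nabla\bar u$ uniformly on compact subsets of $[0,T]\times(\Omega\cup\Gamma_-)$. In particular, the normal vorticity on $\Gamma_-$ converges uniformly to the solution of \eqref{cauchy} with $u=\bar u$. With $g=h-\cN\bar u$ on $\Gamma_+$, for $2<p<\infty$ and $0\le t\le T$,
\begin{equation}\label{sharp}
\lim_{\nu\to0}\frac1\nu\int_\Omega|\curl(u^\nu-\bar u)|^p
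=\int_{\Gamma_+}\frac{|g|^p}{pa}.
\end{equation}
\end{corollary}

\begin{remark}
a) The viscous and inviscid problems have the same initial datum. Condition \eqref{compat} concerns the Euler equations only. No higher compatibility condition is required of the viscous problem.

b) The proofs use only the form \eqref{slip}, with $B$ a smooth matrix field whose range is tangential. The choice $B=0$ gives the inviscid limit for prescribed tangential vorticity. The reduced problem is then the one proposed in \cite{K}.
\end{remark}

We construct the corrector in Section \ref{s:approx} and derive the error equation in Section \ref{s:error}. Section \ref{s:layer} bounds the velocity gradient in a layer of width $\nu$ along $\Gamma_-$. The uniform estimate is proved in Section \ref{s:basic}, and the nonlinear argument is closed in Section \ref{s:nonlinear}. The existence part of Theorem \ref{t:euler} adapts the classical method of \cite{AKM} and is given in Appendix \ref{a:euler}. Appendix \ref{a:std} lists the standard results that we use.

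\subsection{Discussion and open problems}

The estimates of \cite{GMWZ} lose a power of the viscosity on the source term. They cannot be applied here directly, because the vorticity equation contains the nonlocal term $\curl\bar u\cdot\nabla w$. This term is as large as the unknown $\curl w$ itself.

We avoid the loss by giving the Dirichlet and Neumann components different weights. Let $y$ be the distance to the boundary. The normal vorticity is measured with the weight of Section \ref{s:model}. The resulting inequality is a viscous form of the $L^p$ estimate for \eqref{cauchy}, and like that estimate it calls for a trace of $\nabla w$ on $\Gamma_-$. An $L^p$ bound on the vorticity gives no such trace. However, the tangential vorticity vanishes on $\Gamma_-$ up to a lower order term and is carried away from it. It can therefore be estimated with the singular weight $1/y$, which supplies the missing trace. The answer to question (3) is the functional \eqref{energy}.

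Some other ingredients are borrowed. Correcting the vorticity by a multiple of the velocity, so as to make its boundary condition homogeneous, is a standard device for Navier conditions; see \cite{MR}. Estimates of the vorticity in $L^p$ under slip conditions appear in \cite{BC}. The exponential profile at the outflow is that of \cite{TW}, with an amplitude smaller by a factor $\nu$.

We do not treat boundaries on which $a$ vanishes. The case in which $\Gamma_-$ meets $\Gamma_+$ or an impermeable wall remains open in three dimensions, and the Euler flow cannot be expected to be regular there. Also, although \eqref{sharp} gives the exact rate for the vorticity when $g\neq0$, we do not claim that the rate $\nu^{1/2}$ for the velocity is optimal.

\section{The noncharacteristic case in three dimensions}

In this section $\bar u$ is a fixed regular solution on $[0,T]$.

\begin{notation}\label{n:main}
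1. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Unlabeled integrals are over $\Omega$. The constants in $\ls$ and $O(\cdot)$ may depend on the data, $\bar u$, $T$ and $p$, but not on $\nu\in(0,1]$.

2. Let $y=\operatorname{dist}(x,\Gamma)$ and $2c=\min_{[0,T]\times\Gamma}|a|$. For small $y_0$ the collars $V_\pm=\{x\in\Omega:\operatorname{dist}(x,\Gamma_\pm)<3y_0\}$ have disjoint closures, on which $y$ is smooth. There we set $n=-\nabla y$, $\D_y=\nabla y\cdot\nabla$ and $\Pi=I-n\otimes n$, and we extend $a$ to be constant along normals. Note that $\curl n=0$.

3. We take $y_0$ so small that
\begin{equation}\label{incoming}
u\cdot\nabla y\ge c\quad\text{in }V_-
\end{equation}
whenever $u\cdot n=a$ on $\Gamma_-$ and $|\nabla u|\le\|\nabla\bar u\|_{L^\infty(Q_T)}+1$ in $V_-$.

4. The smooth cutoffs $0\le\chi_\pm\le1$ vanish outside $\overline V_\pm$. In $V_\pm$ they depend only on $y$ and equal $1$ for $y\le2y_0$.

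5. We extend $B$ smoothly to $\overline\Omega$ in such a way that $n\cdot Bv=0$ in $V_\pm$ for every vector $v$.
\end{notation}

\subsection{Construction of an approximate solution}\label{s:approx}

The defect $g=h-\cN\bar u$ is tangential and Lipschitz on $[0,T]\times\Gamma_+$, and it vanishes at $t=0$. Extend it to a Lipschitz function $g^e$ on $(-\infty,T]\times\R^3$ that vanishes for $t\le0$. Choose $k\in C_c^\infty((0,1)\times\R^3)$ with integral $1$, and set
\[
G(t,x)=\chi_+\Pi\int g^e(t-yt',x-yx')\,k(t',x')\,dt'dx' .
\]
Then $G=g$ on $\Gamma_+$, $G=0$ at $t=0$, and $G\cdot n=0$. The usual bounds for mollifiers give
\begin{equation}\label{Gb}
|G|\ls1,\qquad|\nabla_{t,x}^jG|\ls y^{1-j}\quad(j\ge1).
\end{equation}
With $s=ay/\nu$, define
\begin{equation}\label{zdef}
z=z^\nu=-\curl(\Theta G),\qquad \Theta=\frac{\nu^2}{a^2}\big(s-1+e^{-s}\big).
\end{equation}

\begin{proposition}[Approximate solution]\label{p:approx}
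The field $u^a=\bar u+z$ solves \eqref{NS}, including the initial and boundary conditions, with $f$ replaced by $f+r$, where $|r|\ls\nu$. For each $\nu$, the fields $u^a$ and $\omega^a=\curl u^a$ are Lipschitz on $Q_T$. The corrector vanishes outside $V_+$, and
\begin{equation}\label{zb}
|z|\ls\nu,\qquad|\nabla z|\ls e^{-cy/\nu}+\nu,\qquad \curl z=e^{-ay/\nu}G+O(\nu).
\end{equation}
For every vector $v$,
\begin{equation}\label{omb}
|v\cdot\nabla\omega^a|\ls|v|+\mathbf 1_{V_+}\,|v\cdot n|/y .
\end{equation}
\end{proposition}

\begin{proof}
\textbf{1. }Regard $\Theta$ as a function of $(a,y)$, and put $m=\min(y,\nu)$. Then $\Theta_y=\frac\nu a(1-e^{-s})$ and $\Theta_{yy}=e^{-s}$. For $j\ge0$,
\[
|\D_a^j\Theta|\ls ym,\qquad|\D_a^j\Theta_y|\ls m,\qquad|\D_a^j\Theta_{yy}|\ls e^{-cy/\nu}.
\]
We have $z=\Theta_y\,n\times G+z'$, where $z'=-\Theta_a\nabla a\times G-\Theta\curl G$. By \eqref{Gb},
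\[
|z'|\ls ym,\qquad|\nabla_{t,x}z'|\ls m,\qquad|\nabla^2_{t,x}z'|\ls1 .
\]
When $\Theta_y\,n\times G$ is differentiated once (twice), every term is $O(m)$ (respectively $O(1)$), except the one in which all derivatives fall on the variable $y$ of $\Theta_y$. Hence $|z|+|\D_tz|\ls m$, $|\D_t\nabla z|\ls1$, and
\begin{equation}\label{zder}
\begin{aligned}
\D_iz&=-n_i\,e^{-s}\,n\times G+O(m),\\
\D_i\D_jz&=-\tfrac a\nu\,n_in_j\,e^{-s}\,n\times G+O(1).
\end{aligned}
\end{equation}
It follows that $\curl z=e^{-s}G+O(m)$, and \eqref{zb} holds. So does \eqref{omb}, since $\nu^{-1}e^{-s}\ls1/y$. On $\Gamma_+$ we find $z=0$ and $\curl z=g$. Thus $u^a$ satisfies both boundary conditions.

\textbf{2. }Taking $\bar P$ as the pressure, the residual is
\[
r=-\nu\Delta\bar u+\D_tz+z\cdot\nabla u^a+(\bar u\cdot\nabla z-\nu\Delta z).
\]
The first three terms are $O(\nu)$, because $\Delta\bar u=-\curl\curl\bar u$ is bounded. By \eqref{zder} the last is $(a-\bar u\cdot n)e^{-s}\,n\times G+O(\nu)$. This is $O(\nu)$ because $a-\bar u\cdot n=O(y)$.
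\end{proof}

\subsection{Error equation}\label{s:error}

Let $u$ be a strong solution of \eqref{NS} on $[0,T_1]$, with $T_1\le T$. The error $w=u-u^a$ satisfies
\begin{equation}\label{weq}
\left\{\begin{aligned}
&\D_tw+u\cdot\nabla w+w\cdot\nabla u^a+\nabla\pi=\nu\Delta w-r,\qquad\dv w=0,\\
&w\cdot n=0,\quad\cN w=0\ \text{ on }\Gamma,\qquad w|_{t=0}=0 .
\end{aligned}\right.
\end{equation}
Until the end of Section \ref{s:basic} we fix $p\ge12$ and assume that
\begin{equation}\label{boot}
\sup_{[0,T_1]}\|w\|_{W^{1,\infty}}\le1 .
\end{equation}
Then $|u|+|\nabla u|\ls1$, and \eqref{incoming} holds. Set
\begin{gather*}
\zeta=\curl w,\qquad\xi=\zeta-Bw,\qquad\eta=\chi_-\Pi\xi,\\
\sigma=\xi\cdot n=\zeta\cdot n\ \text{ in }V_-,\qquad E=|w|+|\nabla w|,\qquad W=\|E\|_p .
\end{gather*}
Thus $\sigma$ now denotes the normal vorticity of the error. On $\Gamma$ we have $\xi\times n=0$ and $\eta=0$. Clearly $|\xi|\ls E$. By Sobolev's embedding, (B1) and interpolation,
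\begin{equation}\label{Wb}
\|w\|_\infty\ls W\ls\|\xi\|_p+\|w\|_2 .
\end{equation}
Since $u$ is smooth for $t>0$, the fields $w$ and $\xi$ are Lipschitz on $[t_0,T_1]\times\overline\Omega$ for each $t_0>0$. This justifies the computations below, which hold for almost every $t$.

\begin{lemma}\label{l:weak}
For every Lipschitz field $\psi$ with $\psi\times n=0$ on $\Gamma$,
\begin{equation}\label{weak}
\begin{aligned}
&\int(\D_t\xi+u\cdot\nabla\xi)\cdot\psi+\nu\int\nabla\xi:\nabla\psi+\nu\int_\Gamma H\,\xi\cdot\psi\\
&\qquad=\int F_1\cdot\psi+\nu\int F_2:\nabla\psi+\nu\int(B\curl\xi)\cdot\psi-\int r\cdot\curl\psi,
\end{aligned}
\end{equation}
where
\begin{equation}\label{Fb}
\|F_1\|_p\ls W+\nu,\qquad |n\cdot F_1|\ls E\ \text{ in }V_-,\qquad|F_2|\ls E .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{1. The pressure. }We have $\Delta w=-\curl\xi-\curl(Bw)$. Since $\xi\times n=0$ on $\Gamma$, the field $\curl\xi$ is orthogonal to gradients. The same is true of $\D_tw$. Applying $I-\bP$ to \eqref{weq} therefore gives $\|\nabla\pi\|_p\ls W+\nu$.

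\textbf{2. The vorticity. }Multiply \eqref{weq} by $\curl\psi$ and integrate. The pressure drops out. No boundary term arises when the curl is moved onto the first three terms, so
\[
\int(\D_t\zeta+u\cdot\nabla\zeta-F)\cdot\psi+\int(\nu\curl\zeta+r)\cdot\curl\psi=0,
\]
where $F=\zeta\cdot\nabla u+\omega^a\cdot\nabla w-w\cdot\nabla\omega^a$. By \eqref{omb}, $|F|\ls E$ in $V_-$. By \eqref{omb} and Hardy's inequality for $w\cdot n$, $\|F\|_p\ls W$.

\textbf{3. }Substitute $\zeta=\xi+Bw$, and compute $(\D_t+u\cdot\nabla)w$ from \eqref{weq}. Use Gaffney's identity for fields normal to $\Gamma$,
\[
\int\curl\xi\cdot\curl\psi+\dv\xi\dv\psi=\int\nabla\xi:\nabla\psi+\int_\Gamma H\,\xi\cdot\psi,
\]
together with $\dv\xi=-\dv(Bw)$. The result is \eqref{weak}, with
\begin{align*}
F_1&=F-(u\cdot\nabla B)w+B\big(w\cdot\nabla u^a+\nabla\pi+r+\nu\curl(Bw)\big),\\
F_2:\nabla\psi&=-\curl(Bw)\cdot\curl\psi-\dv(Bw)\dv\psi .
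\end{align*}
The bounds \eqref{Fb} follow. For the second one, recall that the range of $B$ is orthogonal to $n$ in $V_-$.
\end{proof}

\subsection{The velocity gradient in the inflow layer}\label{s:layer}

Define
\[
\mu=\nu^{-1}e^{-cy/\nu}\mathbf 1_{V_-},\qquad J=\int\frac{|\eta|^p}{y^2}.
\]
We shall use that $\mu\ls1/y$, and that the integral of $\mu$ along each normal is $O(1)$. Integration against $\mu$ is thus an averaged trace on $\Gamma_-$.

\begin{proposition}\label{p:layer}
We have $\displaystyle\int\mu E^p\ls\int\mu|\sigma|^p+J+W^p$.
\end{proposition}

\begin{proof}
\textbf{1. Reduction to the normal velocity. }Let $\varphi=\chi_-\,w\cdot n$, and let $\Gamma_y$ be the surface in $V_-$ at distance $y\le y_0$ from $\Gamma_-$. On $\Gamma_y$ the tangent field $\Pi w$ has surface curl $\sigma$. Since $\dv w=0$, it has surface divergence $-\D_n\varphi+O(|w|)$. The div--curl estimate (B1) on $\Gamma_y$ bounds its tangential derivatives. The remaining derivatives of $w$ are given, up to $O(|w|)$, by $\nabla\varphi$ and by
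\[
\D_n(\Pi w)=\zeta\times n+\Pi\nabla\varphi+O(|w|).
\]
Hence, uniformly in $y\le y_0$,
\[
\int_{\Gamma_y}E^p\ls\int_{\Gamma_y}\big(|\sigma|^p+|\eta|^p+|\nabla\varphi|^p\big)+W^p .
\]
Integrate against $\mu$. Since $\mu\ls y^{-2}$, and $\mu\ls1$ for $y\ge y_0$, it remains to prove
\begin{equation}\label{phib}
\int\mu|\nabla\varphi|^p\ls J+W^p .
\end{equation}

\textbf{2. An equation in which only $\eta$ is differentiated. }In $V_-$ we have $n\cdot\Delta w=-n\cdot\curl\zeta=-\dv(\zeta\times n)$. Therefore
\[
\Delta\varphi=\dv(n\times\eta)+q\ \text{ in }\Omega,\qquad\varphi=0\ \text{ on }\Gamma,\qquad|q|\ls E .
\]
Let $\eta_j$ be the restriction of $\eta$ to $\{2^{-j}<y\le2^{1-j}\}$. Only indices with $2^{-j}<3y_0$ occur. Write $\varphi=\varphi_*+\sum_j\varphi_j$, where all terms vanish on $\Gamma$, $\Delta\varphi_*=q$ and $\Delta\varphi_j=\dv(n\times\eta_j)$. By (B2),
\[
\|\varphi_*\|_{W^{2,p}}\ls W,\qquad\|\nabla\varphi_j\|_p^p\ls\|\eta_j\|_p^p\ls2^{-2j}J .
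\]
The trace theorem gives $\int\mu|\nabla\varphi_*|^p\ls W^p$.

\textbf{3. Summation. }We claim that
\begin{equation}\label{dyad}
\int\mu|\nabla\varphi_j|^p\ls2^j\|\nabla\varphi_j\|_p^p .
\end{equation}
Put $R=2^{-j}$. On $\{y\ge R/4\}$ the bound follows from $\mu\ls1/y$. On $\{y<R\}$ the function $\varphi_j$ is harmonic and vanishes on $\Gamma$. For concentric balls centered on $\Gamma_-$, the local boundary estimate and Poincar\'e's inequality give
\[
\sup_{B_{R/2}\cap\Omega}|\nabla\varphi_j|^p\ls R^{-3}\int_{B_R\cap\Omega}|\nabla\varphi_j|^p .
\]
Also $\int_{B_{R/2}\cap\Omega}\mu\ls R^2$. Cover $V_-\cap\{y<R/4\}$ by such balls $B_{R/2}$, with bounded overlap of the $B_R$. Summing over the cover proves \eqref{dyad}.

Thus $\|\nabla\varphi_j\|_{L^p(\mu\,dx)}\ls2^{-j/p}J^{1/p}$. This is summable in $j$, and \eqref{phib} follows.
\end{proof}

\subsection{The basic $L^p$ estimate}\label{s:basic}

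Recall that $a\le-2c$ in $V_-$. Define
\begin{equation}\label{energy}
\rho=\chi_-\,\nu^{-1}e^{ay/\nu},\qquad
\mathcal E=\|w\|_2^p+\|\xi\|_p^p+\int\frac{|\eta|^p}{y}+\int\rho|\sigma|^p .
\end{equation}

\begin{theorem}[Uniform estimate]\label{t:basic}
There are $\nu_p>0$ and $C_p$, independent of $T_1$, such that if $\nu\le\nu_p$ and \eqref{boot} holds, then
\begin{equation}\label{gron}
\mathcal E(t)\le C_p\big(\mathcal E(t_0)+\nu^{p/2}\big)\qquad(0<t_0\le t\le T_1).
\end{equation}
Consequently $\sup_{[0,T_1]}\|w\|_{W^{1,p}}\ls\nu^{1/2}$.
\end{theorem}

\begin{proof}
Write $M=\int|\eta|^p/y$ and $N=\int\rho|\sigma|^p$. The three dissipation terms are
\begin{gather*}
D_1=\nu\int|\xi|^{p-2}|\nabla\xi|^2,\qquad
D_2=\nu\int\frac{|\eta|^{p-2}|\nabla\eta|^2}{y},\\
D_3=\nu\int\rho\,|\sigma|^{p-2}|\nabla\sigma|^2 .
\end{gather*}
Below, $\epsilon>0$ is a small constant chosen before $\nu_p$.

\textbf{1. Two one-dimensional inequalities. }Let $Y=|\sigma|^{p/2}$. On $V_-\cap\{y<\nu\}$ we have $\nu\rho\gtrsim1$. The trace inequality on this strip gives
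\begin{equation}\label{T1}
\int_{\Gamma_-}|\sigma|^p\ls\int_{V_-\cap\{y<\nu\}}\big(\nu^{-1}Y^2+\nu|\nabla Y|^2\big)\ls N+\nu D_3 .
\end{equation}
Along a normal, $Y(y)^2\le2Y(0)^2+2y\int|\D_yY|^2\,dy$ and $\int\mu y\,dy\ls\nu$. Since $|\nabla\sigma|\ls|\nabla\xi|+|\xi|$, we obtain
\[
\int\mu|\sigma|^p\ls\int_{\Gamma_-}|\sigma|^p+D_1+W^p .
\]
Together with \eqref{T1} and Proposition \ref{p:layer}, this yields
\begin{equation}\label{T2}
\int\mu E^p\ls N+\nu D_3+D_1+J+W^p .
\end{equation}

\textbf{2. The unweighted estimates. }Take $\psi=|\xi|^{p-2}\xi$ in \eqref{weak}. Then $\nu\int\nabla\xi:\nabla\psi\ge D_1$. The boundary terms on the left add up to $\int_\Gamma(a/p+\nu H)|\xi|^p$. For small $\nu$, the part over $\Gamma_+$ is nonnegative. The right side is at most
\[
C(W+\nu)W^{p-1}+C\nu\int(E+1)|\xi|^{p-2}|\nabla\xi|
\le\tfrac12D_1+C(W^p+\nu^{p/2}).
\]
Using \eqref{T1} for the part over $\Gamma_-$, we get
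\begin{equation}\label{E1}
\frac d{dt}\|\xi\|_p^p+D_1\le C\big(N+\nu D_3+W^p+\nu^{p/2}\big).
\end{equation}

Next multiply \eqref{weq} by $w$. We have
\[
\int\Delta w\cdot w=-\int|\zeta|^2-\int_\Gamma(n\times Bw)\cdot w,
\]
and all the boundary terms are $O(\|w\|_\infty^2)$. Hence $\frac d{dt}\|w\|_2^2\le C(W^2+\nu^2)$, and so
\begin{equation}\label{E0}
\frac d{dt}\|w\|_2^p\le C(W^p+\nu^{p/2}).
\end{equation}

\textbf{3. The Dirichlet components. }Let $\tilde\psi=y^{-1}|\eta|^{p-2}\eta$, and take $\psi=\chi_-\Pi\tilde\psi$ in \eqref{weak}. Since $\eta$ is Lipschitz and vanishes on $\Gamma$, this field is admissible, and there are no boundary terms in this step. Moving the symmetric matrix $\chi_-\Pi$ onto $\xi$ gives
\begin{equation}\label{E2a}
\begin{aligned}
&\int(\D_t\eta+u\cdot\nabla\eta)\cdot\tilde\psi+\nu\int\nabla\eta:\nabla\tilde\psi\\
&\quad\le C\int(|F_1|+E)|\tilde\psi|+C\nu\int(E+1)(|\tilde\psi|+|\nabla\tilde\psi|)+C\nu\int|\nabla\xi||\tilde\psi| .
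\end{aligned}
\end{equation}
By \eqref{incoming}, the first integral on the left is
\[
\frac1pM'+\frac1p\int(u\cdot\nabla y)\frac{|\eta|^p}{y^2}\ge\frac1p(M'+cJ).
\]

For the second, put $Z=|\eta|^{p/2}$, $I=\int y^{-3}Z^2$ and $K=\int y^{-1}|\nabla Z|^2$. Integration by parts and Young's inequality give
\[
2I+O(J)=\int y^{-2}\D_y(Z^2)\le I+K .
\]
Thus $I\le K+CJ$, and $\int y^{-2}\D_y(Z^2)\le2K+CJ$. Since $p\ge4$, we have $4(p-2)/p^2\ge2/p$, and so
\[
\nu\int\nabla\eta:\nabla\tilde\psi
=D_2+\frac{4(p-2)}{p^2}\nu K-\frac\nu p\int y^{-2}\D_y(Z^2)\ge D_2-C\nu J .
\]
We also record that $\nu I\ls D_2+\nu J$.

On the right of \eqref{E2a} we use
\[
|\tilde\psi|+|\nabla\tilde\psi|\ls y^{-1}|\eta|^{p-2}|\nabla\eta|+y^{-2}|\eta|^{p-1},
\]
and then Young's inequality:
\begin{align*}
\int(|F_1|+E)\,y^{-1}|\eta|^{p-1}&\le\epsilon J+C_\epsilon(W+\nu)^p,\\
\nu\int(E+1)\,y^{-1}|\eta|^{p-2}|\nabla\eta|&\le\epsilon(D_2+J)+C_\epsilon\nu^{p/2}(W+1)^p,\\
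\nu\int(E+1)\,y^{-2}|\eta|^{p-1}&\le\epsilon(J+\nu I)+C_\epsilon\nu^{p-2}(W+1)^p,\\
\nu\int|\nabla\xi|\,y^{-1}|\eta|^{p-1}&\le D_1+\nu J .
\end{align*}
In the first two lines the leftover weights are $y^{1-2/p}$ and $y^{1-4/p}$, which are bounded. In the third we compare with the integrand of $J$ where $y\ge\nu$, and with that of $\nu I$ where $y<\nu$. In the fourth we use $|\eta|\le|\xi|$. Choosing $\epsilon$ and then $\nu_p$ small, we obtain
\begin{equation}\label{E2}
M'+\tfrac c2J\le C\big(D_1+W^p+\nu^{p/2}\big).
\end{equation}

\textbf{4. The Neumann component. }The weight $\rho$ is an approximate solution of the adjoint problem:
\begin{equation}\label{rho1}
|\D_t\rho+u\cdot\nabla\rho+\nu\Delta\rho|\ls\mu,\qquad a\rho+\nu\D_n\rho=0\ \text{ on }\Gamma_- .
\end{equation}
Indeed $u\cdot\nabla y=-a+O(y)$, so the terms $\mp a^2\rho/\nu$ cancel. What remains is $O(1+y/\nu)\rho$, apart from terms supported in $\{y\ge2y_0\}$ that contain derivatives of $\chi_-$. All of these are $O(\mu)$ because $a\le-2c$. In the same way,
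\begin{equation}\label{rho2}
\rho+\nu|\nabla\rho|+|\nabla\rho\times n|\ls\mu,\qquad\nu\rho\le1 .
\end{equation}

Take $\psi=\theta n$ in \eqref{weak}, where $\theta=\rho|\sigma|^{p-2}\sigma$. By \eqref{rho1}, the convective and viscous boundary fluxes cancel, and
\[
\int(\D_t\sigma+u\cdot\nabla\sigma)\theta+\nu\int\nabla\sigma\cdot\nabla\theta
\ge\frac1pN'+(p-1)D_3-C\int\mu|\sigma|^p .
\]
We have $(B\curl\xi)\cdot n=0$ and $\curl\psi=\nabla\theta\times n$. By \eqref{Fb}, all the other terms of \eqref{weak} are bounded by a constant times
\[
\int_{\Gamma_-}|\sigma|^p+\int E\big(|\theta|+\nu|\nabla\theta|\big)+\nu\int|\nabla\xi||\theta|+\nu\int|\nabla\theta\times n| .
\]
From \eqref{rho2}, $|\sigma|\le|\xi|\ls E$ and $\int\mu\ls1$, we get
\begin{align*}
\int E\big(|\theta|+\nu|\nabla\theta|\big)&\le\epsilon D_3+C_\epsilon\int\mu E^p,\\
\nu\int|\nabla\xi||\theta|&\le D_1+\nu\int\rho^2|\sigma|^p\le D_1+N,\\
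\nu\int|\nabla\theta\times n|&\le\epsilon D_3+C_\epsilon\Big(\int\mu E^p+\nu^{p/2}\Big).
\end{align*}
In the last line it matters that only tangential derivatives of $\rho$ occur. With \eqref{T1} and \eqref{T2}, we conclude that
\begin{equation}\label{E3}
N'+D_3\le C\big(N+\nu D_3+D_1+J+W^p+\nu^{p/2}\big).
\end{equation}

\textbf{5. Conclusion. }Add \eqref{E0}, \eqref{E3}, $K_2$ times \eqref{E2}, and $K_1$ times \eqref{E1}. First choose $K_2\ge1$ to absorb $J$. Then choose $K_1\ge1$ to absorb $D_1$. Finally decrease $\nu_p$ to absorb $\nu D_3$. The functional
\[
\widetilde{\mathcal E}=\|w\|_2^p+K_1\|\xi\|_p^p+K_2M+N
\]
is equivalent to $\mathcal E$, and by \eqref{Wb} it satisfies $\widetilde{\mathcal E}'\le C(\widetilde{\mathcal E}+\nu^{p/2})$. This proves \eqref{gron}.

For fixed $\nu$, $w(t_0)\to0$ in $C^{1,1/2}(\overline\Omega)$ as $t_0\to0$, by (B3). Since $\eta$ vanishes on $\Gamma$, we have $|\eta|\ls y^{1/2}\|w\|_{C^{1,1/2}}$. Hence $\mathcal E(t_0)\to0$, and the last assertion follows from \eqref{Wb}.
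\end{proof}

\subsection{Nonlinear stability}\label{s:nonlinear}

It remains to recover \eqref{boot}. A crude bound on higher derivatives suffices, because $p$ is large.

\begin{proof}[Proof of Theorem \ref{t:main}]
\textbf{1. Higher derivatives. }Suppose that \eqref{boot} holds and that $\nu$ is small. In the time variable $t'=\nu t$, problem \eqref{weq} is the Stokes problem of (B3) on $(0,\nu T_1)$, with source
\[
-\nu^{-1}(u\cdot\nabla w+w\cdot\nabla u^a+r).
\]
By Theorem \ref{t:basic}, this source is $O(\nu^{-1/2})$ in $L^p$. Since $p\ge12$, (B3) gives
\begin{equation}\label{high}
\sup_{[0,T_1]}\|w\|_{C^{1,1/2}}\ls\nu^{-1/2}.
\end{equation}

\textbf{2. Interpolation. }We use the inequality
\[
\|v\|_\infty\ls\|v\|_p^{1-\vartheta}\|v\|_{C^{0,1/2}}^{\vartheta},\qquad\vartheta=\frac6{p+6}.
\]
With Theorem \ref{t:basic} and \eqref{high}, it gives
\begin{equation}\label{lip}
\sup_{[0,T_1]}\|w\|_{W^{1,\infty}}\ls\nu^{\frac12-\frac6{p+6}} .
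\end{equation}

\textbf{3. Continuation. }For $p=12$ the right side of \eqref{lip} is $\nu^{1/6}$. Choose $\nu_0$, independently of $T_1$, so that for $\nu\le\nu_0$ the bound \eqref{boot} implies the same bound with $1/2$ in place of $1$. By (B4) a strong solution exists near $t=0$. Its error $w$ is continuous in time with values in $C^1(\overline\Omega)$, and $w(0)=0$. Hence \eqref{boot} persists for as long as the solution exists in $[0,T]$. By (B4) again, the solution exists on all of $[0,T]$.

Theorem \ref{t:basic} and \eqref{lip} now hold with $T_1=T$ for every $p\ge12$, provided $\nu$ is below a threshold depending on $p$. Between that threshold and $\nu_0$, the bounds \eqref{mainest} follow from \eqref{boot} after enlarging the constants. Smaller values of $p$ follow from H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:limit}]
The uniform bounds and the convergence of the gradients follow from \eqref{mainest} and \eqref{zb}. On $\Gamma_-$, the tangential part of the Euler equation reads
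\[
\D_t\bar u_\tau+(\curl\bar u\times\bar u)_\tau+\nabla_\Gamma\big(\bar P+\tfrac12|\bar u|^2\big)=f_\tau .
\]
Its surface curl is \eqref{cauchy}. Finally,
\[
\curl(u^\nu-\bar u)=e^{-ay/\nu}G+O(\nu^{1/2})\quad\text{in }L^p,
\]
and $\nu^{1/2}=o(\nu^{1/p})$ for $p>2$. Integrating along normals gives \eqref{sharp}.
\end{proof}

\appendix
\section{Appendix: An existence result for the reduced problem}\label{a:euler}

Fix $\alpha\in(0,1)$, let $T\le1$, and write $\|\cdot\|_{k,\alpha}$ for the norm of $L^\infty(0,T;C^{k,\alpha}(\overline\Omega))$. We first recall the linear theory of transport with inflow; compare \cite{AKM,GKM}.

\begin{lemma}\label{l:transport}
Let $v\in C^{1,\alpha}(Q_T)$ satisfy $v\cdot n=a$. Let $A,F\in C^{0,\alpha}(Q_T)$ satisfy
\[
T^{1-\alpha}\big(\|A\|_{1,\alpha}+\|F\|_{1,\alpha}\big)\le1 .
\]
Let $m^0\in C^{1,\alpha}(\overline\Omega)$ and $m^b\in C^{1,\alpha}([0,T]\times\Gamma_-)$, and suppose that on $\{0\}\times\Gamma_-$
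\begin{equation}\label{tcomp}
m^b=m^0,\qquad\D_tm^b=Am^0+F-v\cdot\nabla m^0 .
\end{equation}
Then the system
\[
\D_tm+v\cdot\nabla m=Am+F,\qquad m|_{\Gamma_-}=m^b,\qquad m|_{t=0}=m^0
\]
has a unique solution in $C^{1,\alpha}(Q_T)$. Its norm is bounded in terms of $\min|a|$, the $C^{1,\alpha}$ norms of $v,m^0,m^b$, and the $C^{0,\alpha}(Q_T)$ norms of $A,F$. The same holds, without boundary data, for a tangent field on a closed surface.
\end{lemma}

\begin{proof}
The backward characteristic through $(t,x)$ cannot leave through $\Gamma_+$. It ends either at $t=0$ or transversally on $\Gamma_-$, so its endpoint is a Lipschitz function of $(t,x)$. Integration along it defines $m$.

The characteristics through two points at distance $d$ stay within distance $Cd$. Their time intervals differ by a set of measure at most
\[
C\min(d,T)\le CT^{1-\alpha}d^\alpha .
\]
Therefore any problem of this type has a $C^{0,\alpha}(Q_T)$ solution, provided its initial and boundary data are $C^{0,\alpha}$ and agree on $\{0\}\times\Gamma_-$. A coefficient or source $K$ enters the bound only through $T^{1-\alpha}\|K\|_{0,\alpha}$.

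The solution $m$ is continuous. It is $C^1$ on either side of the hypersurface formed by the characteristics issuing from $\{0\}\times\Gamma_-$. Its spatial gradient solves a problem of the same type, with coefficients $A,\nabla v$ and source $(\nabla A)m+\nabla F$. The boundary data are $\nabla_\Gamma m^b$ and
\[
\D_nm=a^{-1}\big(Am^b+F-\D_tm^b-v_\tau\cdot\nabla_\Gamma m^b\big).
\]
These are $C^{0,\alpha}$, and by \eqref{tcomp} they agree with $\nabla m^0$ at $t=0$. Hence $\nabla m\in C^{0,\alpha}(Q_T)$ with the stated bound. The equation then gives the same for $\D_tm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:euler}]
\textbf{1. A convex set. }Let $\mathcal K$ be the set of divergence-free fields $v$ on $Q_T$ such that
\[
v\cdot n=a,\qquad v(0)=u_0,\qquad\D_tv(0)=u_1,\qquad\sum_{j=0}^2\|\D_t^jv\|_{2-j,\alpha}\le R .
\]
It is convex and compact in $C^1(Q_T)$. For large $R$ it contains
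\[
u_0+tu_1+\ell(t)-\ell(0)-t\D_t\ell(0).
\]
We always take $T$ so that $RT^{1-\alpha}$ is small. Integration in time from $t=0$ then gives $\|v\|_{C^{1,\alpha}(Q_T)}\le C_0$ for $v\in\mathcal K$. Here and below, $C_0,C_1,C_2$ depend on the data but not on $R$.

\textbf{2. The Cauchy problem on the boundary. }Given $v\in\mathcal K$, solve \eqref{cauchy} on $\Gamma_-$ with $u=v$. The zero order coefficient and the source involve only $v$ and its first derivatives. Lemma \ref{l:transport} therefore bounds $\sigma$ in $C^{1,\alpha}([0,T]\times\Gamma_-)$, independently of $R$.

\textbf{3. The Dirichlet problem in the interior. }Next solve
\begin{equation}\label{lin}
\begin{gathered}
\D_t\omega+v\cdot\nabla\omega-\omega\cdot\nabla v=\curl f,\\
\omega|_{\Gamma_-}=Bv+h+\sigma n,\qquad\omega|_{t=0}=\curl u_0 .
\end{gathered}
\end{equation}
The first condition in \eqref{tcomp} holds by Assumption \ref{ass}. The second says that $\D_t(Bv+h+\sigma n)=\curl u_1$ on $\{0\}\times\Gamma_-$. Its tangential part is \eqref{compat}. Its normal part follows from \eqref{ident} and \eqref{cauchy}. Hence $\|\omega\|_{C^{1,\alpha}(Q_T)}\le C_1$.

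Take the normal component of \eqref{lin} on $\Gamma_-$. By \eqref{ident} and \eqref{cauchy}, $\dv\omega=0$ there. Also $\dv\omega$ is continuous, vanishes at $t=0$, and satisfies $(\D_t+v\cdot\nabla)\dv\omega=0$ in distributions. It is therefore constant along characteristics, and so it vanishes identically.

\textbf{4. The new velocity. }Define $u=\Phi(v)$ by
\begin{equation}\label{Phi}
\D_tu=\D_t\ell+\bP(f-\omega\times v),\qquad u(0)=u_0 .
\end{equation}
Then $\dv u=0$, $u\cdot n=a$ and $\D_tu(0)=u_1$. Since $\dv\omega=0$, comparing the curl of \eqref{Phi} with \eqref{lin} gives $\curl u=\omega$.

By \eqref{Phi} and (B1), $\|\D_tu\|_{1,\alpha}+\|\D_t^2u\|_{0,\alpha}\le C_2$. The div--curl estimate gives $\|u\|_{2,\alpha}\le C_2$. Choosing $R\ge2C_2$, and then $T$, we obtain $\Phi(\mathcal K)\subset\mathcal K$.

\textbf{5. Conclusion. }The map $\Phi$ is continuous in $C^1(Q_T)$. This follows from the uniform H\"older bounds and from uniqueness for the two linear problems. By Schauder's theorem it has a fixed point. By \eqref{lin} and \eqref{Phi}, this fixed point is a regular solution of \eqref{E}.

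By Theorem \ref{t:main}, whose proof does not use the present theorem, any two regular solutions on $[0,T]$ are limits of the same family $u^\nu$. Hence they coincide.
\end{proof}

\section{Appendix: Standard elliptic and parabolic estimates}\label{a:std}

Throughout, $1<p<\infty$ and $0<\alpha<1$.

\medskip\noindent
\textbf{(B1)} The projection $\bP$ is bounded on $L^p(\Omega)$ and on $C^{k,\alpha}(\overline\Omega)$, $k\ge0$. If $\dv v=0$ in $\Omega$ and $v\cdot n=0$ on $\Gamma$, then for $k\ge0$
\begin{align*}
\|v\|_{W^{k+1,p}}&\le C\big(\|\curl v\|_{W^{k,p}}+\|v\|_p\big),\\
\|v\|_{C^{k+1,\alpha}}&\le C\big(\|\curl v\|_{C^{k,\alpha}}+\|v\|_\infty\big).
\end{align*}
See \cite{ADN,AS}. A smooth normal trace is removed by subtracting $\ell$.

On a smooth closed surface, the $W^{1,p}$ norm of a tangent field is bounded by the $L^p$ norms of the field, its divergence and its curl. The constant is uniform over a compact smooth family of surfaces.

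\medskip\noindent
\textbf{(B2)} Let $\varphi=0$ on $\Gamma$. If $\Delta\varphi=q$, then $\|\varphi\|_{W^{2,p}}\le C\|q\|_p$. If $\Delta\varphi=\dv V$, then $\|\varphi\|_{W^{1,p}}\le C\|V\|_p$.

\medskip\noindent
\textbf{(B3)} Let $p>5$. There are $t_*>0$ and $C$ such that, for $t_1\le t_*$ and $F\in L^p((0,t_1)\times\Omega)$, the problem
\begin{gather*}
\D_tv-\Delta v+\nabla q=F,\qquad\dv v=0,\\
v\cdot n=0,\quad\cN v=0\ \text{ on }\Gamma,\qquad v(0)=0
\end{gather*}
has a unique solution $v\in W^{1,p}(0,t_1;L^p)\cap L^p(0,t_1;W^{2,p})$. This solution is continuous with values in $C^{1,1-5/p}(\overline\Omega)$, and
\[
\|\D_tv\|_{L^p(L^p)}+\|v\|_{L^p(W^{2,p})}+\sup_t\|v\|_{C^{1,1-5/p}}\le C\|F\|_{L^p(L^p)} .
\]
This is maximal regularity for the Stokes system with slip conditions; see \cite{Sh} and \cite[Chapter 7]{PS}. Zero order terms in the boundary condition are absorbed on short time intervals. The last norm is controlled by the embedding $W^{2-2/p,p}\subset C^{1,1-5/p}$. The constant does not depend on $t_1$, because $F$ can be extended by zero to $(0,t_*)$.

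\medskip\noindent
\textbf{(B4)} Let Assumption \ref{ass} hold and fix $\nu>0$. Then \eqref{NS} has a unique strong solution on a short time interval. It is smooth up to the boundary for $t>0$, and it can be continued as long as $\|u\|_{W^{1,\infty}}$ stays bounded. These are the usual consequences of maximal regularity, the contraction principle and parabolic smoothing; see \cite{PS}.

\end{document}
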